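\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand\CC{{\mathbb C}}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The orbifold Bogomolov-Gieseker equality]{A short proof of the flatness criterion for stable sheaves on compact K\"ahler klt varieties}
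\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Ou characterized, by the vanishing of orbifold Chern numbers, the stable reflexive sheaves on a compact K\"ahler klt variety which become unitary flat on a quasi-\'etale cover. We give a short proof, which needs neither estimates near the singular locus nor the finiteness of regional fundamental groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

On a compact Riemann surface, the stable vector bundles of degree zero are those given by irreducible unitary representations of the fundamental group \cite{NS65}. In higher dimensions the second Chern class enters. A stable bundle $\cF$ of rank $r$ on a compact K\"ahler manifold $(Z,\omega)$ of dimension $n$ satisfies the Bogomolov-Gieseker inequality
\[
\big(2r\,c_2(\cF)-(r-1)\,c_1(\cF)^2\big)\cdot[\omega]^{n-2}\ge 0 .
\]
For projective surfaces this goes back to \cite{Bog78}. In general it follows from L\"ubke's pointwise inequality \cite{Lub82} and from the existence of Hermitian-Einstein metrics \cite{Don85,UY86}. When the degree and the two Chern numbers above vanish, such a metric is flat. Bando and Siu extended these results to reflexive sheaves in \cite{BS94}.

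On a variety with klt singularities one uses the orbifold Chern classes $\hat c_1$ and $\hat c_2$. Ou obtained the inequality in this setting in \cite{Ou24}, by constructing an orbifold modification and applying Faulk's theorem \cite{Fau22} to it. Fu and Ou then proved the following flatness criterion \cite[Theorem 1.2]{FO25}. Our purpose is to give a simpler proof of it.

\begin{thm}\label{thm:main}
Let $\cF$ be an $\omega$-stable reflexive sheaf on a compact K\"ahler klt variety $(Z,\omega)$ of dimension $n\ge2$. The following are equivalent.
\begin{enumerate}
\item $\hat c_1(\cF)\cdot[\omega]^{n-1}=0$ and $\hat c_2(\cF)\cdot[\omega]^{n-2}=\hat c_1(\cF)^2\cdot[\omega]^{n-2}=0$.
\item For some finite quasi-\'etale cover $p\colon Z'\to Z$, the sheaf $(p^*\cF)^{**}$ is a unitary flat vector bundle.
\end{enumerate}
\end{thm}

The condition $\hat c_1(\cF)\cdot[\omega]^{n-1}=0$ is not written in \cite{FO25}, but it cannot be omitted. The line bundle $\cO(1,0)$ on $\mathbb P^1\times\mathbb P^1$ is stable with $c_1^2=c_2=0$, and it has positive degree on every finite cover. So that no case of the printed hypothesis is left out, we also prove the statement which holds for an arbitrary slope (compare \cite[Theorem A]{GP26}).

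\begin{thm}\label{thm:proj}
Let $(Z,\omega)$ and $\cF$ be as above, and let $r$ be the rank of $\cF$. Assume that $\big(2r\,\hat c_2(\cF)-(r-1)\,\hat c_1(\cF)^2\big)\cdot[\omega]^{n-2}=0$. Then $\cF$ has a projectively flat Hermitian metric outside an analytic subset of codimension at least $2$, and $(p^*\cEnd(\cF))^{**}$ is unitary flat for some finite quasi-\'etale cover $p$.
\end{thm}

We know of three earlier proofs. In \cite{FO25}, Faulk's metrics are shown to converge as the orbifold K\"ahler form degenerates to $\omega$. This requires an orbifold extension of the uniform estimates of \cite{GPSS23}, the mean value inequalities of \cite{CGNPPW}, and a blow-up analysis leading to weakly holomorphic subbundles. Guenancia and P\u aun \cite{GP26} avoid the orbifold modification. They start instead from the singular Hermitian-Einstein metric of \cite{CGNPPW}, and prove a Stokes formula for its Chern forms across the singularities. Zhang, Zhang and Zhang \cite{ZZZ26} use the Hermitian-Yang-Mills flow, and also treat Higgs sheaves. These arguments give flatness on the smooth locus. To reach (2), one then takes a maximally quasi-\'etale cover as in \cite{GKP16}, whose existence is deduced in \cite{FO25} from Braun's finiteness theorem \cite{Bra21} and the analytic Minimal Model Program.

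Like Fu and Ou, we start from the orbifold modification and from Faulk's metrics $h_\epsilon$. However, we never prove that these metrics converge. Let $U$ be the open set where $Z$ is smooth, $\cF$ is locally free and the modification is trivial. There are three steps.
\begin{itemize}
\item By (1), the curvature of $h_\epsilon$ tends to zero in $L^2$. By $\varepsilon$-regularity, it tends to zero uniformly on compact subsets of $U$.
\item The Arzel\`a-Ascoli theorem then gives a unitary flat bundle $V$ on $U$, and a limit $f\colon\cF|_U\to V$ of rescaled identity maps. The only estimate needed to make $f$ non zero is the maximum principle on curves which avoid $Z\setminus U$.
\item By Selberg's lemma, $V$ has torsion-free monodromy on some quasi-\'etale cover. There it extends to a resolution, and descends by Takayama's theorem. Stability now forces $f$ to be an isomorphism.
\end{itemize}

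The idea of comparing a stable bundle with a gauge-theoretic limit through rescaled identity maps is Donaldson's \cite{Don85}. It was carried over to normal varieties by Chen-Wentworth \cite{CW21} and Chen \cite{Che22}, who also have to keep the limit map from vanishing on a non compact manifold. Their work is the closest to Section \ref{section:limit}, which is an elementary version of it for almost flat metrics. The possibility of using compactness of connections is mentioned in \cite[Section 4]{FO25}. In the last step, Lemma \ref{lemma:roots} is a case of a theorem of Kashiwara \cite{Kas81}, for which we include a proof, and passing to torsion-free monodromy is a familiar device from Hodge theory.

Section \ref{section:prelim} states the results that we quote and deals with the extension of flat bundles. Section \ref{section:limit} constructs $V$ and $f$. The two theorems are proved in Section \ref{section:equality}.

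\section{Preliminaries}\label{section:prelim}

\subsection{Varieties, degrees and flat bundles}

A variety is a connected normal complex analytic space. It is klt if every point has a neighborhood $N$ with an effective $\mathbb Q$-divisor $\Delta$ such that $(N,\Delta)$ is klt. An open subset is \emph{big} if its complement is analytic of codimension at least $2$. A finite surjective morphism of varieties is a quasi-\'etale cover if it is \'etale over a big open subset. Recall that a morphism from a coherent sheaf to a reflexive sheaf extends uniquely from a big open subset, and that $\pi_1(U)=\pi_1(Z_\sm)$ when $U\subseteq Z_\sm$ is big.

On a compact K\"ahler variety $(Z,\omega)$, the degree $\deg\cG=\hat c_1(\cG)\cdot[\omega]^{n-1}$ of a torsion-free sheaf can be computed on any resolution, because exceptional divisors have intersection number zero with the pullback of $[\omega]^{n-1}$. A non zero effective Weil divisor has positive degree.

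A vector bundle is unitary flat if it is of the form $L\otimes_\CC\cO$, where $L$ is a local system with unitary monodromy. We write $\Theta_h$ for the Chern curvature of a Hermitian metric $h$. The metric is projectively flat if $\Theta_h=\beta\cdot\Id$ for some $(1,1)$-form $\beta$.

\subsection{Orbifold Chern classes and Hermitian-Einstein metrics}

The next statement is the setting in which the classes $\hat c_i$ are defined and the inequality is proved. See \cite[Theorem 1.2, Section 9 and Claim 9.5]{Ou24}, with the numbering used in \cite{FO25}, and also \cite{KO25,Ou25}.

\begin{thm}[Ou]\label{thm:ou}
Let $\cF$ be a reflexive sheaf on a compact K\"ahler klt variety $(Z,\omega)$. There are a compact K\"ahler orbifold $(\mathfrak X,\omega_\orb)$ with quotient space $X$, a bimeromorphic morphism $\rho\colon X\to Z$, and an orbifold vector bundle $\cE$ on $\mathfrak X$, with the following properties.
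\begin{enumerate}
\item Over the complement of an analytic subset $T\subseteq Z$ of codimension at least $3$, the morphism $\rho$ is an isomorphism, the orbifold charts are quasi-\'etale, and $\cE$ is given on the charts by the reflexive pullbacks of $\cF$.
\item The intersection numbers of $\hat c_1(\cF)$, $\hat c_1(\cF)^2$ and $\hat c_2(\cF)$ with powers of $[\omega]$ are those of $c_1(\cE)$, $c_1(\cE)^2$ and $c_2(\cE)$ with powers of $\rho^*[\omega]$.
\item If $\cF$ is $\omega$-stable, then $\cE$ is stable for $\omega_\epsilon=\rho^*\omega+\epsilon\,\omega_\orb$ whenever $\epsilon>0$ is small.
\end{enumerate}
\end{thm}

We quote two results from analysis. The second one is the $\varepsilon$-regularity theorem of Uhlenbeck and Nakajima, see \cite[Lemma 3.1]{Nak88} or \cite[Theorem 2.2.1]{Tia00}.

\begin{thm}[{\cite[Theorem 1]{Fau22}}]\label{thm:faulk}
A stable orbifold vector bundle on a compact K\"ahler orbifold has a Hermitian-Einstein metric.
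\end{thm}

\begin{thm}\label{thm:eps}
Let $x$ be a point of a Riemannian manifold of dimension $m\ge4$, and let $r\ge1$. There are constants $R_0,\varepsilon_0,C>0$, depending only on $m$, $r$ and on bounds for the geometry near $x$, with the following property. If $R\le R_0$, and if the curvature $\Theta$ of a smooth unitary Yang-Mills connection of rank $r$ satisfies $R^{4-m}\int_{B(x,R)}|\Theta|^2\le\varepsilon_0$, then
\[
\sup_{B(x,R/4)}|\Theta|^2\le C R^{-m}\int_{B(x,R)}|\Theta|^2 .
\]
\end{thm}

\subsection{Unitary local systems on klt varieties}

We use Selberg's lemma \cite{Sel60}: a finitely generated subgroup of $\mathrm{GL}_r(\CC)$ has a torsion-free normal subgroup of finite index. We also use the following theorem, which Takayama proved for analytic spaces.

\begin{thm}[{\cite[Theorem 1.1]{Tak03}}]\label{thm:takayama}
If $(N,\Delta)$ is a complex analytic klt pair and $\widetilde N\to N$ is a resolution, then $\pi_1(\widetilde N)\to\pi_1(N)$ is an isomorphism.
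\end{thm}

\begin{lemma}[Kashiwara]\label{lemma:roots}
Let $Z$ be a variety and let $L$ be a complex local system on $Z_\sm$. Let $\gamma\colon\mathbb D\to Z$ be a holomorphic disc with $\gamma(\mathbb D\setminus\{0\})\subseteq Z_\sm$. Then the eigenvalues of the monodromy of $\gamma^*L$ around $0$ are roots of unity.
\end{lemma}

\begin{proof}
We may assume that $x=\gamma(0)$ is singular, and we work with germs at $x$. Since $Z_\sing$ has codimension at least $2$ and meets the image of $\gamma$ only at $x$, prime avoidance gives $\dim Z-2$ functions vanishing on this image which cut out a surface meeting $Z_\sing$ only at $x$. Take a component of this surface containing the image of $\gamma$, and a resolution $S$ of it in which the fiber over $x$ is a simple normal crossing curve $E=\bigcup E_j$. Then $L$ pulls back to $S\setminus E$. Let $m_j$ be a meridian of $E_j$, and let $T_j$ be its monodromy. After a base change $t\mapsto t^k$, the disc lifts to $S$, and its monodromy is a product of powers of at most two commuting conjugates of the $T_j$. It therefore suffices to treat the $T_j$.

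Let $\phi\colon\CC^*\to\mathbb Q$ be any group homomorphism. Let $a_j$ be the largest value of $\phi$ on the eigenvalues of $T_j$, and set $A=\sum a_jE_j$. We claim that $A\cdot E_j\ge0$ for every $j$. Remove from $E_j$ a small disc around each point $q$ where it meets another component, and let $M\subseteq S\setminus E$ be the normal circle bundle over what remains. The fiber $m_j$ is central in $\pi_1(M)$. As the normal bundle has Euler number $E_j^2$, we have
\[
(E_j^2)\,m_j+\sum_q m_q=0\quad\text{in }H_1(M,\mathbb Z),
\]
where $m_q$ is a meridian of the other component through $q$, see \cite{Mum61}. Choose an eigenvalue $\lambda$ of $T_j$ with $\phi(\lambda)=a_j$. Its eigenspace is a representation of $\pi_1(M)$, of some dimension $d\ge1$. Applying $\phi\circ\det$ of this representation to the relation above, we get
\[
0\le d\,a_jE_j^2+d\sum_{l\ne j}a_l\,(E_l\cdot E_j),
\]
which is the claim.

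Write $A=A^+-A^-$, with $A^\pm$ effective and without common components. Then $(A^+)^2=A\cdot A^++A^-\cdot A^+\ge0$. The intersection form on $E$ is negative definite \cite{Mum61}, so $A^+=0$. Thus $\phi\le0$ on all eigenvalues of all the $T_j$. The same holds for $-\phi$, so these eigenvalues are killed by every $\phi$. Since $\mathbb Q$ is divisible, they have finite order.
\end{proof}

\begin{prop}\label{prop:extension}
Let $(Z,\omega)$ be a compact K\"ahler klt variety, and let $V$ be a unitary flat bundle on a big open subset $U\subseteq Z_\sm$. Then $V$ extends to a reflexive sheaf $\cV$ on $Z$ such that
\begin{enumerate}
\item $(p^*\cV)^{**}$ is a unitary flat bundle for some finite quasi-\'etale cover $p\colon Z'\to Z$;
\item $\cV$ is semistable of degree zero.
\end{enumerate}
\end{prop}

\begin{proof}
The group $\pi_1(U)$ is finitely generated, since the pair $(Z,Z\setminus U)$ has a finite triangulation. By Selberg's lemma, there is a finite Galois \'etale cover of $U$ on which the monodromy group of $V$ is torsion-free. By the Grauert-Remmert theorem \cite[XII.5.4]{SGA1}, it extends to a quasi-\'etale cover $p\colon Z'\to Z$, with Galois group $G$. The variety $Z'$ is klt \cite[Proposition 5.20]{KM98}, and $p^*V$ defines a unitary local system $L$ on $Z'_\sm$.

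Let $\pi\colon Y\to Z'$ be a log resolution which is an isomorphism over $Z'_\sm$. The monodromy of $L$ around an exceptional divisor is unitary, so it has finite order by Lemma \ref{lemma:roots}. It lies in a torsion-free group, so it is trivial. Hence $L$ extends to $Y$. If $N$ is a small contractible neighborhood of a point of $Z'$, then $\pi^{-1}(N)$ is simply connected by Theorem \ref{thm:takayama}, and so $L$ is constant on $N_\sm$. As $Z'$ is normal, $L$ extends to a unitary local system on $Z'$. Let $V'$ be the associated vector bundle. The action of $G$ extends to $V'$, and $\cV=(p_*V')^G$ is a reflexive extension of $V$. The sheaves $(p^*\cV)^{**}$ and $V'$ agree on a big open subset, so they are isomorphic. This proves (1).

Let $\cG\subseteq\cV$ be a saturated subsheaf. After blowing up $Y$, there is a subbundle $S\subseteq\pi^*V'$ which agrees generically with the pullback of $\cG$. Then
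\[
\deg p\cdot\deg\cG=\int_Y c_1(S)\wedge(p\circ\pi)^*\omega^{n-1}.
\]
The first Chern form of a subbundle of a unitary flat bundle is seminegative, and it is zero for the whole bundle. This proves (2).
\end{proof}

\section{Uniform estimates on almost flat metrics}\label{section:limit}

In this section, $(Z,\omega)$ is a compact K\"ahler variety of dimension $n\ge2$, and $U\subseteq Z_\sm$ is a big open subset. We assume nothing about the behavior of functions or metrics near $Z\setminus U$.

\subsection{A maximum principle on big open subsets}

\begin{lemma}\label{lemma:max}
There is a non empty compact set $K\subseteq U$ with the following property. Let $(u_i)$ be smooth real functions on $U$ with $u_i\le0$ on $K$. Assume that on each compact subset of $U$ we have $\ddbar u_i\ge-C\omega$, for some constant $C$ independent of $i$. Then the $u_i$ are locally bounded from above on $U$, uniformly in $i$.
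\end{lemma}

\begin{proof}
Let $\Sigma=Z\setminus U$ and let $x\in Z$. We identify a neighborhood $N$ of $x$ with a closed analytic subset of the ball $\{|z|<2\}\subseteq\CC^m$, with $x=0$. Since $\dim\Sigma\le n-2$, after shrinking and rescaling there is a linear map $g\colon\CC^m\to\CC^{n-2}$ with $\Sigma\cap g^{-1}(0)\subseteq\{0\}$. For $\delta>0$ small, the compact set
\[
K_x=N\cap\{|z|=1,\ |g|\le\delta\}
\]
is then contained in $U$. Finitely many of the open sets $N_x=N\cap\{|z|<1,\ |g|<\delta\}$ cover $Z$. Let $K$ be the union of the corresponding sets $K_x$.

Let $y$ be a point of $U$, lying in one of these sets $N_x$. The set $\Sigma\cap\{|z|\le1,\ g=g(y)\}$ is a compact analytic subset of the open unit ball, so it is finite. Choose a linear form $\ell$ which does not take the value $\ell(y)$ on it, and set $P=(g,\ell)\colon\CC^m\to\CC^{n-1}$. For $\eta>0$ small,
\[
D=N\cap\{|z|\le1,\ |P-P(y)|\le\eta\}
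\]
is a compact neighborhood of $y$ contained in $U$, and $D\cap\{|z|=1\}\subseteq K_x$. By assumption, there is $A>0$ such that all the functions $u_i+A|z|^2$ are plurisubharmonic near $D$. They are at most $A$ on $D\cap\{|z|=1\}$. The fibers of $P|_N$ have positive dimension at every point, so the maximum principle on these fibers gives $u_i\le A$ on $D$.
\end{proof}

\subsection{The limit bundle}

Only the case $\beta=0$ of the next proposition is needed for Theorem \ref{thm:main}. In that case, the forms $\alpha_a$ in the proof are zero.

\begin{prop}\label{prop:limit}
Let $F$ be a holomorphic vector bundle of rank $r$ on $U$, and let $\beta$ be a smooth closed imaginary $(1,1)$-form on $U$. Let $(h_i)_{i\ge1}$ be Hermitian metrics on $F$ such that $|\Theta_{h_i}-\beta\cdot\Id|_{h_i,\omega}\to0$ locally uniformly. Then there are a Hermitian holomorphic vector bundle $V$ of rank $r$ on $U$ with curvature $\beta\cdot\Id$, and a non zero holomorphic morphism $f\colon F\to V$.
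\end{prop}

\begin{proof}
Fix a Hermitian metric $h_0$ on $F$. We regard the identity as a holomorphic section of $\mathrm{Hom}\big((F,h_0),(F,h_i)\big)$, and denote by $e^{u_i}$ the square of its norm. The curvatures of these Hermitian bundles are locally bounded, uniformly in $i$. A nowhere vanishing holomorphic section $s$ satisfies $\ddbar\log|s|^2\ge-\langle\sqrt{-1}\Theta s,s\rangle/|s|^2$, so the $\ddbar u_i$ are bounded from below as in Lemma \ref{lemma:max}. We multiply each $h_i$ by a constant so that
\begin{equation}\label{eqn:normalization}
\max_K u_i=0 .
\end{equation}
By the lemma, the functions $e^{u_i}$ are then locally bounded, uniformly in $i$.

Cover $U$ by countably many small coordinate balls $B_a\Subset U$, and choose a holomorphic frame $s_a$ of $F$ near each $\overline{B_a}$. Let $e_{a,i}$ be an $h_i$-unitary frame on $B_a$, obtained by parallel transport along the rays from the center. In this frame, the connection matrix is given in terms of the curvature matrix by
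\[
A_{a,i}|_x(v)=\int_0^1\Theta_{h_i}|_{tx}(tx,v)\,dt .
\]
Hence $A_{a,i}\to\alpha_a\cdot\Id$ uniformly, where $\alpha_a$ is the primitive of $\beta$ given by the same formula. Define matrices $g_{ab,i}$ and $f_{a,i}$ by $e_{b,i}=e_{a,i}\,g_{ab,i}$ and $s_a=e_{a,i}\,f_{a,i}$. They satisfy
\begin{equation}\label{eqn:frames}
dg_{ab,i}=g_{ab,i}A_{b,i}-A_{a,i}\,g_{ab,i},\qquad \bar\partial f_{a,i}=-A_{a,i}^{0,1}f_{a,i}.
\end{equation}
The $g_{ab,i}$ are unitary, and the $f_{a,i}$ are uniformly bounded because the $e^{u_i}$ are. Thus $dg_{ab,i}$ and $\bar\partial f_{a,i}$ are uniformly bounded. It follows that both families are locally equicontinuous; for the second one, use the Cauchy-Pompeiu formula in each variable. After passing to a subsequence, they converge locally uniformly, for all $a$ and $b$, to limits $g_{ab}$ and $f_a$.

By \eqref{eqn:frames}, the $g_{ab}$ form a unitary cocycle with $dg_{ab}=(\alpha_b-\alpha_a)g_{ab}$. In particular they are smooth, and they are locally constant if $\beta=0$. They define a Hermitian bundle $V$ with unitary frames $e_a$, and the $\alpha_a\cdot\Id$ define a unitary connection on it. The curvature $\beta\cdot\Id$ has type $(1,1)$, so this is the Chern connection of a holomorphic structure. The relations between $f_{a,i}$ and $f_{b,i}$ on the overlaps pass to the limit, so $s_a\mapsto e_af_a$ defines a continuous morphism $f\colon F\to V$. By \eqref{eqn:frames} again, $\bar\partial f_a+\alpha_a^{0,1}f_a=0$ in the sense of distributions, so $f$ is holomorphic. Finally $e^{u_i}\to|f|^2$ locally uniformly, and \eqref{eqn:normalization} gives $\max_K|f|=1$.
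\end{proof}

\section{The equality case}\label{section:equality}

Let $\cF$ be an $\omega$-stable reflexive sheaf of rank $r$ on a compact K\"ahler klt variety $(Z,\omega)$ of dimension $n\ge2$. We keep the notation of Theorem \ref{thm:ou}. Let $U\subseteq Z_\sm\setminus T$ be the big open subset on which $\cF$ is locally free. By purity of the branch locus, the orbifold structure is trivial over $U$. We may thus view $U$ as an open subset of $\mathfrak X$, with $\cE|_U=\cF|_U$. For $\epsilon>0$ small, Theorems \ref{thm:ou} and \ref{thm:faulk} give a metric $h_\epsilon$ on $\cE$ which is Hermitian-Einstein for $\omega_\epsilon$.

\subsection{Curvature of the Hermitian-Einstein metrics}

\begin{lemma}\label{lemma:curvature}
Let $\cG$ be an orbifold vector bundle on $\mathfrak X$ with
\[
c_1(\cG)\cdot\rho^*[\omega]^{n-1}=\big(2c_2(\cG)-c_1(\cG)^2\big)\cdot\rho^*[\omega]^{n-2}=0 .
\]
Assume that for each small $\epsilon>0$ it has a Hermitian-Einstein metric for $\omega_\epsilon$, with curvature $\Theta_\epsilon$. Then the norm $|\Theta_\epsilon|$ defined by these metrics tends to $0$ locally uniformly on $U$, as $\epsilon\to0$.
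\end{lemma}

\begin{proof}
Let $k$ be the rank of $\cG$. Since $[\omega_\epsilon]^n\to[\omega]^n>0$, the Einstein constant
\[
\lambda_\epsilon=\frac{2\pi n\;c_1(\cG)\cdot[\omega_\epsilon]^{n-1}}{k\,[\omega_\epsilon]^n}
\]
tends to $0$. The Chern-Weil formula (see \cite[Section 4.4]{Kob87}) reads
\[
\int_X|\Theta_\epsilon|^2\,\omega_\epsilon^n
=4\pi^2n(n-1)\big(2c_2(\cG)-c_1(\cG)^2\big)\cdot[\omega_\epsilon]^{n-2}+k\lambda_\epsilon^2\,[\omega_\epsilon]^n ,
\]
so this integral tends to $0$ as well. On a K\"ahler manifold, the Chern connection of a Hermitian-Einstein metric is Yang-Mills. Near a point of $U$, the metrics $\omega_\epsilon$ converge smoothly to the K\"ahler metric $\omega$. Hence Theorem \ref{thm:eps} applies there, with a radius and constants independent of $\epsilon$, and the lemma follows.
\end{proof}

\subsection{Sheaves of degree zero}

\begin{proof}[Proof of Theorem \ref{thm:main}]
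Assume (1). By Lemma \ref{lemma:curvature} for $\cG=\cE$, we can apply Proposition \ref{prop:limit} with $\beta=0$ to a sequence of the metrics $h_\epsilon$. We obtain a unitary flat bundle $V$ of rank $r$ on $U$, and a non zero morphism $\cF|_U\to V$. Let $\cV$ be the reflexive extension of $V$ given by Proposition \ref{prop:extension}. The morphism extends to $f\colon\cF\to\cV$.

If the image of $f$ had rank less than $r$, it would have positive degree, because $\cF$ is stable of degree zero. This is impossible, as $\cV$ is semistable of degree zero. Hence $\det f\ne0$. The divisor of $\det f$ is effective of degree $\deg\cV-\deg\cF=0$, so it is zero. Thus $f$ is an isomorphism on a big open subset, and therefore on $Z$ by reflexivity. Now (2) follows from Proposition \ref{prop:extension}.

Conversely, assume (2). Let $c\in H^{2k}(X,\mathbb R)$ be one of the classes $c_1(\cE)$, $c_1(\cE)^2$ and $c_2(\cE)$, so that $k\le2$. By purity of the branch locus on the charts, $p$ is a finite unramified covering of orbifolds over $Z\setminus T$. The pullback of $\cE$ to this covering is $(p^*\cF)^{**}$, which is flat. So a form representing $c$ becomes exact on the covering. Taking the trace of a primitive, we see that $c$ vanishes on $X\setminus\rho^{-1}(T)$.

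On the other hand, let $N$ be an open neighborhood of $T$ which deformation retracts onto $T$. Since $T$ has real dimension at most $2n-6$, we have $H^{2n-2k}(N,\mathbb R)=0$. Hence $\rho^*[\omega]^{n-k}$ vanishes on $\rho^{-1}(N)$. The two classes vanish on two open sets which cover $X$, so $c\cdot\rho^*[\omega]^{n-k}=0$. This is (1).
\end{proof}

\subsection{Sheaves of arbitrary slope}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
The bundle $\cEnd(\cE)$ has $c_1=0$ and $c_2=2r\,c_2(\cE)-(r-1)c_1(\cE)^2$, and $h_\epsilon$ induces a Hermitian-Einstein metric on it. By Lemma \ref{lemma:curvature} for $\cG=\cEnd(\cE)$, the trace-free part of $\Theta_{h_\epsilon}$ tends to $0$ locally uniformly on $U$. Let $\cL=\det\cF$, fix a metric on $\cL|_U$, and call its curvature $r\beta$. We multiply $h_\epsilon|_U$ by a positive function so that it induces this metric on $\cL|_U$. This changes neither the trace-free part of the curvature nor its norm. Proposition \ref{prop:limit} then gives a bundle $V$ with curvature $\beta\cdot\Id$, and a morphism $f\colon\cF|_U\to V$ of generic rank $k\ge1$.

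For $1\le j\le r$, the bundle $(\bigwedge^jV)^{\otimes r}\otimes\cL^{-j}$ on $U$ is unitary flat. Let $\cW_j$ be its extension given by Proposition \ref{prop:extension}. The morphism $f^{\otimes r}$ induces a morphism
\[
\cF\longrightarrow\mathcal Hom\big(\cF^{\otimes(r-1)}\otimes\cL^*,\cW_1\big)
\]
on $U$, with the same kernel as $f$. It extends to $Z$ because the target is reflexive. Its image is a torsion-free quotient $\cQ$ of $\cF$, of rank $k$, and $\cQ|_U$ embeds in $V$. We deduce a non zero morphism $(\det\cQ)^{\otimes r}\otimes(\cL^*)^{\otimes k}\to\cW_k$. As $\cW_k$ is semistable of degree zero, we get $r\deg\cQ\le k\deg\cF$. Since $\cF$ is stable, $k=r$.

Now $(\det f)^r$ is a non zero section of the rank one sheaf $\cW_r$ of degree zero, so it does not vanish on $U$. Hence $\cF|_U\cong V$ has a projectively flat metric. In particular $\cEnd(\cF)|_U$ is unitary flat. Since $\cEnd(\cF)$ is reflexive, Proposition \ref{prop:extension} provides the required cover.
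\end{proof}

\end{document}
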